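# HOW FAR APART CAN COUPLED BROWNIAN PATHS BE KEPT?

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Any finite number of Brownian motions in $\mathbb R^d$, $d\ge4$, can be coupled so that, almost surely, every point $x$ of one trace with $|x|$ large is at distance at least $c|x|/(\log\log|x|)^{1/(d-2)}$ from all the other traces. No coupling improves on this by more than a constant factor. The same holds for simple random walks.

**1. Introduction.** The traces of two independent simple random walks in $\mathbb Z^4$ meet infinitely often. Benjamini and Kozma [BK] proved that the walks can nevertheless be coupled so that their traces are disjoint with positive probability. Their theorem raises two questions besides those listed in their paper. How large can the distance between the traces be made? And can three or more traces be kept apart? The coupling in [BK] comes from Hall's marriage theorem, which is a tool for pairs. We know of no earlier work on either question.

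We answer both for $d\ge4$. The largest distance that can be maintained near a point $x$ has order $|x|/(\log\log|x|)^{1/(d-2)}$, and this order can be achieved for any finite number of paths. We do not identify the best constant, and for $d=3$ we prove only the upper bound.

Our paths are rotated copies of one another most of the time. When the copies would come too close, one of them proceeds and the others are steered around it. An exchange procedure keeps each marginal law exactly Brownian. As in [BK], the essential point is that paths which are hard to avoid are rare. Roughly speaking, a path closes all corridors of relative width $1/n$ with probability $\exp(-cn^{d-2})$, while another path can follow a well chosen corridor with probability $\exp(-o(n^2))$. The first order of magnitude is known from the study of disconnection by random walk [S, Li]. Our estimates for it adapt arguments of [SS] and [R] on random interlacements.

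Keeping particles apart only at equal times is a different problem; see, for example, [AHMWW].

Section 2 contains notation, examples and two deterministic lemmas. The upper bound is Theorem 3.1. In Section 4 we cut Brownian motion into independent pieces and show how pieces can be exchanged. The lower bound, our main result, is Theorem 5.1.

**2. Notation and first examples.** Throughout, $d\ge3$. A coupling is a family of $m\ge2$ standard Brownian motions in $\mathbb R^d$ on one probability space, with an arbitrary joint law. We write $X[s,t]$ for the trace of $X$ over $[s,t]$. Unless stated otherwise, constants $c,C$ depend only on $d$ and $m$, and may change from line to line.

The *level* of $x\ne0$ is $\operatorname{lev}x=\log|x|$, and $T_j$ is the hitting time of level $j$. Let $\rho$ be the metric $|dx|/|x|$ on $\mathbb R^d\setminus\{0\}$. This is the product metric on $\mathbb R\times S^{d-1}$. It is invariant under rotations and dilations, and
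$$\rho(x,y)\ge|\operatorname{lev}x-\operatorname{lev}y|,\qquad |x-y|\ge\tfrac12(\rho(x,y)\wedge1)(|x|\vee|y|).\tag{2.1}$$

We recall some facts about Newtonian capacity (see [MP], Chapters 8 and 9). For compact $A$,
$$\mathbf P_y(X\text{ hits }A)\le C\operatorname{Cap}(A)\operatorname{dist}(y,A)^{2-d}.\tag{2.2}$$
Capacity is continuous along decreasing sequences of compact sets, and a bi-Lipschitz map changes it by a bounded factor. Sets of capacity zero are not hit at positive times. If $d\ge4$, two-dimensional squares have capacity zero, and so do Brownian traces, almost surely.

**Definition 2.1.** Let $\varphi(r)=r(\log\log r)^{-1/(d-2)}$ for $r\ge3$. For continuous paths $X,Y$ tending to infinity, put
$$\operatorname{sep}(X,Y)=\liminf_{t\to\infty}\frac{\operatorname{dist}(X_t,Y[0,\infty))}{\varphi(|X_t|)}.$$
A coupling $(X^1,\dots,X^m)$ is *distant* if $\operatorname{sep}(X^a,X^{a'})>0$ a.s. for all $a\ne a'$.

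The value of $\operatorname{sep}$ does not change if we translate one path, alter an initial segment, or dilate both paths by the same factor.

**Examples 2.2.** (i) Let $g$ be the rotation by $2\pi/m$ in the first two coordinates. For a set $A$, write
$$A^*=gA\cup g^2A\cup\dots\cup g^{m-1}A.$$
Note that $\rho(A,B^*)=\rho(A^*,B)$. Consider the coupling $(X,gX,\dots,g^{m-1}X)$. Images under isometries are used to keep particles apart in [BBC], Example 3.3.

If $d\ge4$ and $gX_0\ne X_0$, then $X[0,\infty)$ and $X[0,\infty)^*$ are a.s. disjoint. Indeed, suppose $X_s=g^aX_t$ with $0<a<m$. If $s=t$, then $X$ hits a subspace of codimension two. If $s\ne t$, take a rational $q$ between them. Then after time $q$ the path hits a rotated copy of $X[0,q]$, which has capacity zero. Both events have probability zero.

(ii) If $X$ and $Y$ are Brownian motions with respect to a common filtration, the coupling is not distant. This covers example (i) and the independent coupling.

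To see this, let $T_j,T'_j$ be the hitting times for $X,Y$, and for large $j$ let $\tau_j=(T'_{2j}\vee T_{2j-1})\wedge T_{2j}$. Suppose $T'_{2j}\le T_{2j}$. Given the past at $\tau_j$, with probability at least $c/j$ the path $X$ comes within $j^{-1/(d-2)}e^{2j}$ of $Y(T'_{2j})$ before $T_{2j+1}\le\tau_{j+1}$. The same holds with the roles exchanged, and for one of the two roles the sum of these probabilities diverges. The conditional Borel–Cantelli lemma gives $\operatorname{sep}(X,Y)\wedge\operatorname{sep}(Y,X)=0$ a.s.

The next lemma is a version of the tree embedding used by Ráth [R]. Distances in it refer to the maximum norm on $\mathbb R^n$.

**Lemma 2.3.** *For every integer $D\ge0$ and $y\in10^D\mathbb Z^n$ there is a family $\mathcal T_D(y)$ of at most $21^{2n2^D}$ subsets of $\mathbb Z^n$ with the following properties.*

*(i) Each $S\in\mathcal T_D(y)$ has $2^D$ points, at mutual distances at least $4$. For each integer $i\ge0$, a set of diameter less than $10^i$ contains at most $2^i$ of them.*

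*(ii) If a compact connected set $\Gamma$ of diameter at least $10^D$ comes within $10^D/2$ of $y$, then for some $S\in\mathcal T_D(y)$ all points of $S$ are within $1/2$ of $\Gamma$.*

**Proof.** Let $\mathcal T_0(y)=\{\{y\}\}$. Let $\mathcal T_D(y)$ consist of the unions $S_1\cup S_2$ with $S_i\in\mathcal T_{D-1}(y_i)$, where $y_i\in10^{D-1}\mathbb Z^n$, $|y_i-y|\le10^D$ and $|y_1-y_2|\ge4\cdot10^{D-1}$. By induction there are at most $21^{2n(2^D-1)}$ such sets, and they lie within $\frac{10}9 10^D$ of $y$. The distance between $S_1$ and $S_2$ is at least $4\vee10^{D-1}$, which gives (i).

For (ii), take $p\in\Gamma$ within $10^D/2$ of $y$, and $p'\in\Gamma$ with $|p-p'|=10^D/2$. Let $y_1,y_2$ be points of $10^{D-1}\mathbb Z^n$ nearest to $p,p'$, and use induction. $\square$

We also need a fact from plane topology ([N], Chapter V, Theorem 14.3): if a closed subset of the sphere separates two points, then one of its components separates them.

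**Lemma 2.4.** *Let $A\subset\mathbb R^2$ be compact, with all components of diameter less than $\delta$. Let $V$ be the unbounded component of its complement.*

*(i) Any $p,p'\in V$ are joined by a path in $V$ that stays within $2\delta$ of the segment $[p,p']$.*

*(ii) Every segment of length at least $4\delta$ meets $V$.*

**Proof.** Let $A'$ consist of $\infty$ and the points at distance at least $2\delta$ from $[p,p']$. A component of $A$ that misses $A'$ has a relatively open and closed neighborhood in $A$ missing $A'$. So it is a component of $A\cup A'$, and it does not separate $p$ from $p'$. The one remaining component of $A\cup A'$ consists of $A'$ and the components of $A$ that meet $A'$. It misses $[p,p']$. Hence $A\cup A'$ does not separate $p$ from $p'$, which proves (i).

For (ii), apply (i) to two remote points of the perpendicular bisector, one on each side. $\square$

**3. Barriers formed by one path.** The upper bound holds even if one of the two Brownian motions is replaced by an arbitrary curve.

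**Theorem 3.1.** *Let $Y$ be Brownian motion in $\mathbb R^d$, $d\ge3$. There is $C=C(d)$ such that, almost surely, $\operatorname{sep}(\gamma,Y)\le C$ for every continuous path $\gamma$ tending to infinity. In particular, $\operatorname{sep}(X,Y)\le C$ a.s. for every coupling $(X,Y)$.*

**Proof.** Let $h=10^{-D}/(10d)$. Call a curve in $\{2\le|x|\le3\}$ that joins the two boundary spheres a *crossing*. Lemma 2.3, scaled by $h$, gives a family of at most $C\cdot21^{2d2^D}$ sets $S\subset\{7/4\le|x|\le13/4\}$ such that every crossing passes within $h\sqrt d$ of all points of some $S$.

Let $A_S$ be the union of the closed balls of radius $h$ centered at the points of $S$. Put a uniform unit mass on the boundary of each ball. By Lemma 2.3 (i), the potential of the resulting measure is at most
$$Ch^{2-d}\sum_{i\ge0}2^i10^{-i(d-2)}\le Ch^{2-d}.$$
Thus $\operatorname{Cap}(A_S)\ge c2^Dh^{d-2}$. The Green function of the ball of radius $4$ is bounded below on $\{|x|\le7/2\}^2$. So Brownian motion started on the unit sphere hits $A_S$ before radius $4$ with probability at least $c2^Dh^{d-2}$.

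From any point at radius $4$, the path returns to radius $1$ before radius $8$ with the same probability $p>0$. Let $n=\lceil C_1h^{2-d}\rceil$. The probability of making $n$ such round trips and hitting every $A_S$ is at least
$$p^n\left(1-C\cdot21^{2d2^D}\exp(-cC_12^D)\right)\ge p^n/2\ge\exp(-C_2h^{2-d}),$$
provided $C_1$ is large. On this event every crossing comes within $Ch$ of the path.

Apply this, after scaling, to $Y$ between its hitting times of radii $8^j$ and $8^{j+1}$. Use the largest $D$ for which $C_2h^{2-d}\le\log j$. The conditional probability of success is at least $1/j$, so there are infinitely many successes a.s. For each sufficiently large successful $j$, the path $\gamma$ has a point $x$ with $2\cdot8^j\le|x|\le3\cdot8^j$ and
$$\operatorname{dist}(x,Y[0,\infty))\le C8^j(\log j)^{-1/(d-2)}\le C\varphi(|x|).\qquad\square$$

**4. Renewal levels and exchanges of pieces.** The decomposition below combines regeneration times as in [SZ] with the splitting technique of [AN].

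Let $\mathcal C$ be the open cone of half-angle $\pi/(2m)$ around the positive first axis. Let $\mathcal C'$ be the closed cone of half-angle $\pi/(4m)$ around the same axis, with the origin removed. Then
$$\rho(\mathcal C,\mathcal C^*)\ge\pi/m.\tag{4.1}$$
Put
$$\Lambda=\mathcal C'\cap\{\operatorname{lev}=0\},\qquad U=\mathcal C\cap\{-2<\operatorname{lev}<0\},$$
$$\Omega_j=\{\operatorname{lev}>j+1\}\cup(\mathcal C\cap\{\operatorname{lev}>j-1\}).$$
For $x\in\mathcal C'$ of level $-1$, let $\omega_x$ be the harmonic measure of $U$ from $x$, restricted to $\Lambda$. By Harnack's inequality there are $\beta\in(0,1)$ and a probability measure $\nu$ on $\Lambda$ such that $\omega_x\ge\beta\nu$ for all such $x$.

Under $\mathbf P$, let $X$ be Brownian motion with initial law $\nu$. We *flag* some of the levels $j\ge1$, independently given $X$. Let $x=e^{-j}X(T_{j-1})$ and $y=e^{-j}X(T_j)$. If $x\in\mathcal C'$, $y\in\Lambda$ and $X[T_{j-1},T_j)\subset e^jU$, flag $j$ with probability $\beta\,(d\nu/d\omega_x)(y)$. Otherwise do not flag it.

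Thus, given the past at $T_{j-1}$ with $x\in\mathcal C'$, level $j$ is flagged with probability $\beta$, and in that case $y$ has law $\nu$. We regard the flags as part of the process.

Call $j\ge1$ a *renewal level* if

(a) $j$ is flagged,

(b) all points of $X[0,T_j]$ of level at least $j-3$ lie in $\mathcal C$, and

(c) $X[T_j,\infty)\subset\Omega_j$.

Then every point of the trace with level in $[j-3,j+1]$ lies in $\mathcal C$. Let $\mathbf Q$ be $\mathbf P$ conditioned on the event $\{X[0,\infty)\subset\Omega_0\}$, which has positive probability. Under $\mathbf Q$ we count $0$ as a renewal level. Let $L$ be the first positive renewal level.

**Lemma 4.1.** *The following hold under both $\mathbf P$ and $\mathbf Q$.*

*(i) Given that $j\ge1$ is a renewal level, the process after $T_j$, rescaled by $e^{-j}$, has law $\mathbf Q$ and is independent of the process up to $T_{j-1}$. The renewal levels above $j$ are those of the former process, shifted by $j$. Those below $j$ are determined by the latter process.*

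*(ii) For some $c_1>0$, the probability of $\{L\ge\ell\}$ is at most $Ce^{-c_1\ell}$.*

**Proof.** (i) The first assertion follows from the property of flags noted above. For the others, observe that if $j$ is a renewal level, then the path after $T_{j-1}$ lies in $\Omega_i$ for all $i<j$. Likewise, the path before $T_j$ cannot violate (b) for any level above $j$.

(ii) Start a trial at a time $T_j$. With probability at least $c$, whatever the past, level $j+4$ satisfies (a) and (b). If it does not, start a new trial at $T_{j+4}$. If it does, then (c) holds with a fixed positive probability. Should the path leave $\Omega_{j+4}$, start a new trial when it next reaches an integer level not visited before.

An exit from $\Omega_{j+4}$ takes place at level at most $j+5$. So it occurs after reaching level $j+5+r$ with probability at most $e^{-(d-2)r}$. Hence each trial succeeds with probability at least $c$, and the gain in level during a failed trial has a uniform exponential tail. This proves (ii). $\square$

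For renewal levels $i<j$, the *word* $w_{ij}$ is the path on $[T_i,T_{j-1}]$, together with $i$, $j$ and the flags strictly between them. We say that it *spans* $[i,j]$. It is a *piece* if $i$ and $j$ are consecutive renewal levels. In geometric statements a word is identified with its trace. Every point of $X[0,\infty)$ with level in $(i,j-2)$ belongs to $w_{ij}$.

Define
$$\mu_{ij}(\cdot)=\mathbf Q(j\text{ is a renewal level},\ w_{ij}\in\cdot\mid i\text{ is a renewal level}).$$
This is a dilated copy of $\mu_{0,j-i}$. By the definitions,
$$\mu_{0\ell}(\cdot)=\beta\,\mathbf P(G_\ell,\ \text{the process up to }T_{\ell-1}\text{ is in }\cdot\,).\tag{4.2}$$
Here $G_\ell$ is the event that $X[0,T_{\ell-1}]\subset\Omega_0$, that its points of level at least $\ell-3$ lie in $\mathcal C$, and that $X(T_{\ell-1})\in\mathcal C'$.

Suppose that a measurable set of pieces has been declared *bad*. Call a word *clean* if it contains no bad piece. Suppose that to each bad piece $w$ spanning $[i,j]$ we have assigned, measurably, a set $F(w)$ of $(m-1)$-tuples of clean words spanning $[i,j]$, with
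$$f(w):=\mu_{ij}^{\otimes(m-1)}(F(w))>0.$$
Put $I_{ij}=\int_{\rm bad}f^{-1}\,d\mu_{ij}$.

**Lemma 4.2.** *Assume that for some $\lambda>1$ and all $j$,*
$$(m-1)\sum_{i<j}\lambda^{j-i}I_{ij}\le\lambda-1.\tag{4.3}$$
*Then there are processes $Z^1,\dots,Z^m$, each with law $\mathbf Q$, and common renewal levels $0=j_0<j_1<\cdots$ with the following property. For each $n$, either the $m$ words spanning $[j_n,j_{n+1}]$ are all equal to one piece that is not bad, or one of them is a bad piece $w$ and the others form a tuple in $F(w)$.*

**Proof.** For bad $w$, let $\kappa_w$ be $\mu_{ij}^{\otimes(m-1)}$ restricted to $F(w)$ and normalized. Each of its marginals $\kappa_w^a$ is at most $\mu_{ij}/f(w)$. So the measure
$$\sum_{a=1}^{m-1}\int_{\rm bad}\kappa^a_w\,\mu_{ij}(dw)$$
has a density $q$ with respect to $\mu_{ij}$. We may take $0\le q\le(m-1)I_{ij}$, with $q=0$ on words that are not clean.

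We first select a random interval in a single path. Let $i_0<i_1<\cdots$ be its renewal levels, starting from a given one, and suppose that the first bad piece is the $n_*$-th, where $n_*\le\infty$. Put $\alpha_0=1$, $\alpha_n=0$ for $n\ge n_*$, and
$$\alpha_n=\alpha_{n-1}-\sum_{l<n}\alpha_l\,q(w_{i_li_n}),\qquad 0<n<n_*.\tag{4.4}$$
We claim that $\alpha_n\ge\alpha_{n-1}/\lambda>0$ for $0<n<n_*$. The induction is modeled on the proof of the local lemma [EL]. If the claim holds below $n$, then $\alpha_l\le\lambda^{i_n-i_l-1}\alpha_{n-1}$ for $l<n$. By (4.3), the sum in (4.4) is at most $(1-1/\lambda)\alpha_{n-1}$, as required.

Given the path, select the *window* $[i_l,i_n]$ with probability
$$\alpha_l\cdot(q+\mathbf 1_{\rm bad})(w_{i_li_n}).\tag{4.5}$$
By (4.4), these probabilities sum to $1$ if $n_*<\infty$, and to at most $1$ otherwise. With the remaining probability, select no window.

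The first factor in (4.5) depends only on the *prefix* $w_{i_0i_l}$, which may be empty, and it vanishes unless the prefix is clean. The second factor depends only on the word in the window. So, by Lemma 4.1 (i), given that the window is $[i,j]$, the prefix, the word $w_{ij}$ and the process after $T_j$ are independent. The last of these is a dilated copy of $\mathbf Q$, and $w_{ij}$ has law
$$\frac{(q+\mathbf 1_{\rm bad})\,\mu_{ij}}{m\,\mu_{ij}({\rm bad})}.\tag{4.6}$$
Start this procedure at level $0$ and repeat it from the end of each window. Call the resulting sequence of prefixes and window words the *record*. If at some stage no window is selected, the rest of the path is the last entry of the record.

Now generate $m$ records together. In each round give all of them the same window and the same prefix, or the same last entry if there is no window. For a window $[i,j]$, choose an index $a$ uniformly modulo $m$. Choose a piece $w$ from $\mu_{ij}$ conditioned to be bad, and then $(v_1,\dots,v_{m-1})$ from $\kappa_w$. Give $w$ to record $a$ and $v_l$ to record $a+l$.

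Each record receives a word with law (4.6), so each record has the correct law. Finally, sample $Z^a$ from the conditional law of the path given its record. The levels $j_n$ are the endpoints of windows and the renewal levels outside windows. $\square$

**5. Distant couplings in dimension four and higher.** In this section $d\ge4$.

**Theorem 5.1.** *For every $d\ge4$ and $m\ge2$ there are $c=c(d,m)>0$ and a coupling of Brownian motions $X^1,\dots,X^m$, with any prescribed starting points, such that a.s. $\operatorname{sep}(X^a,X^{a'})\ge c$ for all $a\ne a'$.*

To apply Lemma 4.2 we must bound from below the probability of avoiding a given piece. Following [SS], we look for corridors inside two-dimensional sheets.

Fix a smooth embedding $\iota$ of $[-2,2]^{d-1}$ into the relative interior of $\Lambda$. Let
$$\Psi(s,u,z)=e^s\iota(u,z),\qquad s\in\mathbb R,\quad u\in[-2,2],\quad z\in[-2,2]^{d-2}.$$
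This map is bi-Lipschitz from the Euclidean metric to $\rho$. Let $r_k=\theta10^{-k}$. The constant $\theta>0$ will be fixed in the next lemma. We take it less than $1/10$ and so small that the $\theta$-neighborhood of the image of $\Psi$ lies in $\mathcal C'$.

For a compact set $O\subset\mathbb R^d\setminus\{0\}$, a point $z\in[0,1]^{d-2}$ and integers $j,k$, put
$$O(z,j,k)=\{(s,u)\in[j-1,j+3]\times[-1,1]:\ \rho(\Psi(s,u,z),O)\le r_k\}.$$
Say that $(z,j)$ is *$(k,b)$-blocked* if this set has a component of diameter at least $10^{-b}$ in the maximum norm. Given $\ell\ge1$, let
$$\Phi_{k,b}=\sum_{j=-1}^{\ell}\operatorname{Leb}\{z:(z,j)\text{ is }(k,b)\text{-blocked}\}.$$

**Lemma 5.2.** *Let $O=X[0,T_{\ell-1}]^*$. If $\theta$ is small enough, then for all integers $\ell\ge1$ and $2\le b\le k/2$,*
$$\mathbf E\exp\left(\frac{10^{k(d-2)}}{5b}\,\Phi_{k,b}\right)\le e^{C\ell}.$$

**Proof.** Let $h=10^{-k}$, $D=k-b$ and $\Delta=h(b2^D)^{1/(d-2)}$. Then $h\le\Delta\le1$. Fix a translate of $\Delta\mathbb Z^{d-2}$ and a residue class modulo $5$. Let $J$ be the set of pairs $(z,j)$ with $z\in[0,1]^{d-2}$ in this translate and $j\in[-1,\ell]$ in this class.

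Suppose that $(z,j)$ is blocked. By Lemma 2.3, scaled by $h$, there are $2^D$ closed squares of side $h$, each meeting $O(z,j,k)$, whose centers form one of the sets of that lemma. Since $b\le D$, the number of possibilities for this collection is at most $C10^{2b}21^{4\cdot2^D}\le C_0^{2^D}$, where $C_0$ does not depend on $\theta$.

View each square $\sigma$ as a subset of $\mathbb R^2\times\{z\}$, and let $s(\sigma)$ be the first coordinate of its center. Let $\hat\sigma$ be the closed $r_k$-neighborhood, in the metric $\rho$, of $\Psi(\sigma)\cup\Psi(\sigma)^*$. Then $X$ hits $\hat\sigma$. Squares have capacity zero, so
$$\operatorname{Cap}(\hat\sigma)\le\psi(\theta)(he^{s(\sigma)})^{d-2},\qquad\text{where }\psi(\theta)\to0\text{ as }\theta\to0.$$

Fix a nonempty $A\subset J$ and one possible collection of squares for each pair in $A$. Two distinct squares $\sigma,\sigma'$ are at Euclidean distance $t(\sigma,\sigma')\ge h$. For small $\theta$, using (4.1), we have $\rho(\hat\sigma,\hat\sigma')\ge c(t(\sigma,\sigma')\wedge1)$. Put $p(\sigma,\sigma')=\sup_{y\in\hat\sigma}\mathbf P_y(X\text{ hits }\hat\sigma')$. By (2.1), (2.2) and $d\ge4$,
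$$p(\sigma,\sigma')\,e^{s(\sigma)-s(\sigma')}\le C\psi(\theta)\left(\frac h{t(\sigma,\sigma')\wedge1}\right)^{d-2}e^{-|s(\sigma)-s(\sigma')|}.$$

Fix $\sigma$ and consider the squares $\sigma'$ belonging to a single value of $j$. By Lemma 2.3 (i), for $0\le i\le k$ at most $C(1+10^ih/\Delta)^{d-2}2^{i\wedge D}$ of them are within $10^ih$ of $\sigma$. For $i=k$ this also bounds their total number. So the sum of $(h/(t\wedge1))^{d-2}$ over these squares is at most
$$C\sum_{i=0}^k\left(10^{-i(d-2)}+\frac1{b2^D}\right)2^{i\wedge D}\le C.$$
Summing over $j$ gives
$$\sum_{\sigma'\ne\sigma}p(\sigma,\sigma')\,e^{s(\sigma)-s(\sigma')}\le\eta:=C\psi(\theta).$$
Fix $\theta$ so that $2C_0\sqrt\eta\le e^{-2}$.

There are $n=2^D|A|$ sets $\hat\sigma$. Sum over the possible orders of first visits and use the strong Markov property. The exponential weights telescope, so all these sets are hit with probability at most $e^{\ell+6}n\eta^{n-1}\le e^{\ell+6}(2\sqrt\eta)^n$. There are at most $C_0^n$ choices of the squares. Hence all pairs in $A$ are blocked with probability at most $e^{\ell+6}e^{-2n}$.

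Let $N$ be the number of blocked pairs in $J$. Then
$$\mathbf Ee^{2^DN}\le e^{\ell+6}\sum_{A\subset J}e^{-2^D|A|}\le\exp\left(\ell+6+|J|e^{-2^D}\right)\le e^{C\ell},$$
because $|J|\le C\ell10^{k(d-2)}$ and $D\ge k/2$. The average of $N$ over translates and residue classes is $\Phi_{k,b}/(5\Delta^{d-2})$. Jensen's inequality completes the proof. $\square$

Call a piece $w$ *$\varepsilon$-safe* if $\rho(w,w^*)>\varepsilon$. If $w$ spans $[i,j]$, let $F_\varepsilon(w)$ be the set of tuples $(v_1,\dots,v_{m-1})$ of words spanning $[i,j]$ such that
$$\rho(v_a,w^*)>\varepsilon\quad\text{and}\quad\rho(v_a,v_{a'}^*)>\varepsilon\qquad\text{for all }a,a',\text{ including }a=a'.$$
Let $f_\varepsilon(w)=\mu_{ij}^{\otimes(m-1)}(F_\varepsilon(w))$.

**Lemma 5.3.** *There are $\lambda>1$, $c_0>0$ and, for all small $\varepsilon$, sets $E_\varepsilon$ of pieces, invariant under shifts of level, such that $f_\varepsilon>0$ outside $E_\varepsilon$ and the first piece $w=w_{0L}$ satisfies*
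$$\mathbf Q(w\in E_\varepsilon)\le\exp(-c_0\varepsilon^{2-d}),\tag{5.1}$$
$$\lim_{\varepsilon\to0}\mathbf E_{\mathbf Q}\left[\frac{\lambda^{2L}}{f_\varepsilon(w)};\ w\notin E_\varepsilon,\ w\text{ is not }\varepsilon\text{-safe}\right]=0.\tag{5.2}$$

**Proof.** We steer $m-1$ independent Brownian motions past the obstacle $O=w^*$. At most levels they move almost freely. At the remaining levels they follow a corridor whose width is adapted to $O$.

A word spanning $[0,1]$ is a single point of $\mathcal C$. For small $\varepsilon$ such a piece is safe and has $f_\varepsilon=\beta^{m-1}$. So in bounding $f_\varepsilon$ we consider pieces spanning $[0,\ell]$ with $\ell\ge2$.

*Step 1.* Let $b_0\ge3$ be an integer, to be fixed in Step 5. Constants denoted by $C$ will not depend on $b_0$. Put $k_0=2b_0$ and $M=b_0^2$. Let $K$ be the largest integer with $r_K\ge2\varepsilon$, and assume that $\varepsilon$ is so small that $K>k_0$. For $k_0\le k\le K$ define
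$$b_k=b_0'+\left\lfloor\frac{(k-k_0)\wedge(K-k)}2\right\rfloor\ \text{ with }b_0'=b_0,\qquad n_k=10^{2k-b_k},\qquad\Phi_k=\Phi_{k,b_k}.$$
Then $b_0\le b_k\le k/2$ and $b_K=b_0$, and each value is taken by $b_k$ at most four times. Also $k\le n_k$, and $n_k\le n_{k+1}\le10^3n_k$ for $k<K$. We write "$k$-blocked" for "$(k,b_k)$-blocked".

Let $E_\varepsilon=\{\Phi_K>1/2\}$. By (4.2), expectations of nonnegative functions of $w$ under $\mathbf Q$ on $\{L=\ell\}$ are bounded by the corresponding expectations under $\mathbf P$. So Lemmas 4.1 and 5.2 give, for any $\ell_1$,
$$\mathbf Q(w\in E_\varepsilon)\le Ce^{-c_1\ell_1}+\sum_{\ell\le\ell_1}\exp\left(C\ell-\frac{10^{K(d-2)}}{10b_0}\right).$$
We have $10^K>\theta/(20\varepsilon)$. Taking $\ell_1$ to be a small multiple of $\varepsilon^{2-d}$ proves (5.1), with $c_0$ depending on $b_0$.

*Step 2.* In this step we build the corridor. Fix $w\notin E_\varepsilon$, and let
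$$W(z)=\sum_{j=-1}^\ell\sum_{k=k_0}^{K-1}n_k\mathbf 1\{(z,j)\text{ is }k\text{-blocked}\},\qquad\overline W=\int W(z)\,dz=\sum_{k=k_0}^{K-1}n_k\Phi_k.$$
The set of $z$ for which no $(z,j)$ is $K$-blocked has measure at least $1/2$. Fix $z$ in this set with $W(z)\le2\overline W$. For $-1\le j\le\ell$, let $k(j)$ be the least $k\ge k_0$ such that $(z,j)$ is not $k$-blocked. Then
$$n_{k_0}\,\#\{j:k(j)>k_0\}\le2\overline W,\qquad\sum_j(n_{k(j)}-n_{k_0})\le2\cdot10^3\,\overline W.\tag{5.3}$$

Let $O_j=O(z,j,k(j))$, and let $V_j$ be the unbounded component of $\mathbb R^2\setminus O_j$. The components of $O_j$ have Euclidean diameter less than $2\cdot10^{-b_{k(j)}}\le1/500$.

For $0\le j\le\ell$ there is a point $y_j\in[j,j+1/2]\times\{0\}$ in $V_{j-1}\cap V_j$. To see this, suppose that $k(j)\le k(j-1)$; the other case is symmetric. Choose $y_j\in V_j$ by Lemma 2.4 (ii). In the unit disc about $y_j$ we have $O_{j-1}\subset O_j$, so $y_j\notin O_{j-1}$. If $O_{j-1}$ separated $y_j$ from infinity, one of its components would do so. That component would lie in the disc, hence in $O_j$, which is impossible.

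By Lemma 2.4 (i), $y_j$ and $y_{j+1}$ are joined in $V_j$ by a path within $4\cdot10^{-b_{k(j)}}$ of the segment between them. Cover this strip by a grid whose mesh is a small multiple of $r_{k(j)}$, and take a self-avoiding chain of cells meeting the path. This gives a chain of at most $Cn_{k(j)}$ points from $\Psi(y_j,z)$ to $\Psi(y_{j+1},z)$. In the metric $\rho$, successive points are within $r_{k(j)}/10$ of each other, and all of them are farther than $r_{k(j)}$ from $O$.

Let $B_j$ be the closed $\rho$-ball about $\Psi(y_j,z)$ of radius $(r_{k(j-1)}\wedge r_{k(j)})/10$. A *narrow leg* is a passage from $B_j$ to $B_{j+1}$ that stays within $r_{k(j)}/2$ of the chain. Each link of the chain can be followed with probability at least $c$. So can each reduction of the target radius by a factor of $10$ at the end. Hence, from any point of $B_j$, a narrow leg has probability at least
$$\exp(-C(n_{k(j)}+n_{k(j+1)})).\tag{5.4}$$
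It lies in $\mathcal C'\cap\{j-1/2<\operatorname{lev}<j+2\}$, at distance greater than $r_K/2\ge\varepsilon$ from $O$.

The *initial leg* is a passage from $\Lambda$ to $B_0$ inside $\mathcal C\cap\{|\operatorname{lev}|<3/4\}$. Its probability obeys (5.4) with $j=-1$. The points of $w$ of level at most $1$ lie in $\mathcal C$, so this leg is at distance at least $(\pi/m)\wedge(1/4)>\varepsilon$ from $O$.

*Step 3.* Narrow legs cost at least a constant per level, which is too much when $\ell$ is large. We now provide cheaper ones.

Let $\tau_0=0$, and let $\tau_{n+1}$ be the first time after $\tau_n$ at which the level has changed by $1$. The piece $w$ is the union of the arcs $\gamma_n=X[\tau_n,\tau_{n+1}]$, $n<N$, where $\tau_N=T_{\ell-1}$. Let $\chi_n$ be the supremum, over $y$ with $\rho(y,\gamma_n)\ge r_{k_0}/2$, of the probability that an independent Brownian motion from $y$ comes within $\rho$-distance $\varepsilon$ of $\gamma_n$.

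Consider the multiples $i$ of $M$ with $0\le i\le\ell-M-5$, and put
$$H_i=(\mathcal C\cap\{i-1<\operatorname{lev}<i+M+1\})\cup\{i+3<\operatorname{lev}<i+M-3\}.$$
Suppose that $k(j)=k_0$ for $i-1\le j\le i+M$. A *wide leg* is a passage from $B_i$ to $B_{i+M}$ inside $H_i$. From any point of $B_i$ it has probability at least $p_0:=e^{-Ck_0}$. Indeed, the path can follow the cone to level $i+4$, reach level $i+M-4$ without returning to level $i+3$, and then enter the cone and follow it to level $i+M$. Each of these three events has probability at least $c$, independently of $M$. The final approach to $B_{i+M}$ costs a factor $e^{-Ck_0}$.

Let $\delta=p_0^{m-1}/(4m^2)$. Call $i$ *easy* if $k(j)=k_0$ for $i-1\le j\le i+M$ and the sum of $\chi_n$ over those $n<N$ with $|\operatorname{lev}X(\tau_n)-i|\le M+3$ is at most $\delta$.

Let $i$ be easy, and start $m-1$ independent Brownian motions in $B_i$. The probability that one of them visits a point of $H_i$ within $\varepsilon$ of $O$ is at most $m^2\delta$.

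Consider also the event that the union of their traces contains points $x,x'\in\overline H_i$ with $\rho(x,\{x'\}^*)\le\varepsilon$. Its probability decreases to $0$ as $\varepsilon\downarrow0$, by Example 2.2 (i) and the fact that Brownian traces have capacity zero. For fixed increments of the paths, the set of starting points for which the event occurs is closed. So the probability is upper semicontinuous in the starting points. By Dini's theorem the convergence is uniform over starting points in $\mathcal C'\cap\{|\operatorname{lev}-i|\le1\}$. By scaling it is uniform in $i$.

Thus, if $\varepsilon$ is small in terms of $b_0$, then with probability at least $p_0^{m-1}/2$ all the motions make wide legs, and the union $A$ of these legs satisfies
$$\rho(A,O)>\varepsilon,\qquad\rho(A,A^*)>\varepsilon.\tag{5.5}$$

*Step 4.* Start $m-1$ independent Brownian motions with law $\nu$. Require each of them to make the initial leg and then to proceed to $B_\ell$. For easy $i$ they pass from $B_i$ to $B_{i+M}$ by wide legs satisfying (5.5). Elsewhere they use narrow legs.

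All legs lie in $\Omega_0$. Only wide legs leave $\mathcal C$, and these stay below level $\ell-4$. Level $\ell-1$ is first reached on a narrow leg. Hence each path satisfies $G_\ell$.

The paths stopped at level $\ell-1$ form a tuple in $F_\varepsilon(w)$. We have already checked their distance from $O$. Suppose that two of their points satisfy $\rho(x,\{x'\}^*)\le\varepsilon$. By (4.1), one of the points is outside $\mathcal C$, so its level is in $(i+3,i+M-3)$ for an easy $i$. The ranges of levels of the legs then force both points to lie on wide legs for this $i$. This contradicts (5.5).

There are at most $\ell/M$ easy values of $i$. The number of values that are not easy is at most $2\,\#\{j:k(j)>k_0\}+4\delta^{-1}\sum_{n<N}\chi_n$. Each of these accounts for $M$ narrow legs per path, and there are at most $M+5$ further narrow legs. The strong Markov property, (4.2), (5.3) and (5.4) give
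$$-\log f_\varepsilon(w)\le C_3\left(\frac{k_0\ell}M+M\overline W+Mn_{k_0}\Big(1+\delta^{-1}\sum_{n<N}\chi_n\Big)\right),\tag{5.6}$$
where $C_3$ depends only on $d$ and $m$. In particular, $f_\varepsilon(w)>0$.

*Step 5.* We estimate exponential moments of the right side of (5.6) under $\mathbf P$.

Let $Y_k=10^{k(d-2)}\Phi_k/(5b_k)$. Since $d\ge4$,
$$8C_3M\overline W\le\sum_kt_kY_k,\qquad t_k=40C_3Mb_k10^{-b_k}.$$
The sum $t=\sum_kt_k$ is at most $160C_3b_0^2\sum_{b\ge b_0}b10^{-b}$. This tends to $0$ as $b_0\to\infty$, uniformly in $\varepsilon$. When $t\le1$, Hölder's inequality and Lemma 5.2 give
$$\mathbf E\exp(8C_3M\overline W)\le e^{Ct\ell}.\tag{5.7}$$

By invariance under rotations and dilations, the pairs $(\chi_n,\ \operatorname{lev}X(\tau_{n+1})-\operatorname{lev}X(\tau_n))$ are i.i.d. Their second coordinates are the steps of a nearest neighbor walk with positive drift, and $N$ is its hitting time of $\ell-1$. So $\mathbf Ee^{\zeta N}\le e^{C\zeta\ell}$ for small $\zeta\ge0$.

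We have $0\le\chi_0\le1$. By (2.2) and $\operatorname{Cap}(\gamma_0)=0$, also $\chi_0\to0$ a.s. as $\varepsilon\to0$. Put $u=8C_3Mn_{k_0}/\delta$ and $\zeta=\log\mathbf Ee^{2u\chi_0}$. For fixed $b_0$ we get $\zeta\to0$ as $\varepsilon\to0$. Optional stopping gives $\mathbf E\exp(2u\sum_{n<N}\chi_n-\zeta N)\le1$. By the Cauchy–Schwarz inequality,
$$\mathbf E\exp\Big(u\sum_{n<N}\chi_n\Big)\le(\mathbf Ee^{\zeta N})^{1/2}\le e^{C\zeta\ell}.\tag{5.8}$$

Recall that $k_0/M=2/b_0$. By (5.6)–(5.8) and Cauchy–Schwarz, we can fix $b_0$ so large that, for all small $\varepsilon$ and all $\ell$,
$$\mathbf E_{\mathbf Q}[f_\varepsilon(w)^{-4};\ L=\ell,\ w\notin E_\varepsilon]\le C'e^{c_1\ell/2}.$$
Here $c_1$ is the constant of Lemma 4.1, and $C'$ does not depend on $\varepsilon$ or $\ell$. Take $\lambda=e^{c_1/32}$. Then
$$\mathbf E_{\mathbf Q}[\lambda^{4L}f_\varepsilon(w)^{-2};\ w\notin E_\varepsilon]\le\sum_{\ell\ge1}e^{c_1\ell/8}\left(Ce^{-c_1\ell}\cdot C'e^{c_1\ell/2}\right)^{1/2}<\infty,$$
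uniformly in small $\varepsilon$. By Example 2.2 (i), $\mathbf Q(w\text{ is not }\varepsilon\text{-safe})\to0$. One more application of Cauchy–Schwarz proves (5.2). $\square$

**Proof of Theorem 5.1.** Let $\varepsilon_i=(c_0/(2\log i))^{1/(d-2)}$, and let $i_*$ be a large integer. Declare a piece $w$ spanning $[i,j]$ bad if $i\ge i_*$, $w\notin E_{\varepsilon_i}$ and $w$ is not $\varepsilon_i$-safe. For such $w$ put $F(w)=F_{\varepsilon_i}(w)$. The words in these tuples are clean, because $\varepsilon_i$ is decreasing.

By (5.2), we can choose $i_*$ so that for all $i<j$,
$$(m-1)I_{ij}\le(\lambda-1)^2\lambda^{-2(j-i)}.$$
Then (4.3) holds. Let $Z^1,\dots,Z^m$ and $j_0<j_1<\cdots$ be given by Lemma 4.2.

By (5.1), the probability that $Z^a$ has a piece starting at level $i$ and belonging to $E_{\varepsilon_i}$ is at most $i^{-2}$. So there are a.s. only finitely many such pieces. Therefore, in both cases of Lemma 4.2, for all large $n$ the words $v_1,\dots,v_m$ spanning $[j_n,j_{n+1}]$ satisfy
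$$\rho(v_a,v_{a'}^*)>\varepsilon_{j_n},\qquad a\ne a'.\tag{5.9}$$

Let $a\ne a'$. Let $x$ be a point of $Z^a$ of large level, and let $x'$ be any point of $Z^{a'}$. If their levels differ by at least $1/2$, then $\rho(g^ax,g^{a'}x')\ge1/2$. Suppose that they differ by less.

If $\operatorname{lev}x\in[j_n-5/2,j_n+1/2]$ for some $n$, both points lie in $\mathcal C$ and (4.1) applies. Otherwise both levels are in $(j_n,j_{n+1}-2)$ for some $n$. Then $x\in v_a$ and $x'\in v_{a'}$, and (5.9) applies with $j_n<\log|x|$. In all cases, by (2.1),
$$|g^ax-g^{a'}x'|\ge\tfrac12(c_0/2)^{1/(d-2)}\varphi(|x|).$$

It remains to pass from $\mathbf Q$ to Brownian motion. Take $L$ independent of the $Z^a$, with its law under $\mathbf P$. By Lemma 4.1 (i), the path $Z^a$, Brownian-rescaled by $e^L$, can be given an initial segment that turns it into a Brownian motion with initial law $\nu$. Rotate this motion by $g^a$ and translate it to the prescribed starting point. The common dilation, the initial segments and the translations do not affect $\operatorname{sep}$. $\square$

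**Corollary 5.4.** *Theorems 3.1 and 5.1 hold for linearly interpolated simple random walks on $\mathbb Z^d$. In particular, any finite number of simple random walks on $\mathbb Z^4$ can be coupled so that a.s. every two traces have only finitely many common points.*

**Proof.** A simple random walk $S$ and a Brownian motion $X$ can be coupled so that $|S_t-X_{t/d}|=o(t^{1/3})$ a.s. [E]. Also $|X_t|\ge t^{2/5}$ for all large $t$, a.s. [DE]. So the error near a point $x$ is $O(|x|^{5/6})=o(\varphi(|x|))$, and replacing $X$ by $S$ does not change $\operatorname{sep}$. This transfers Theorem 3.1. For Theorem 5.1, attach a walk to each $X^a$ using the conditional law of $S$ given $X$. $\square$

The assumption $d\ge4$ entered in several places. Most seriously, in three dimensions the rotated copies of a path intersect, so the probability of a bad piece does not tend to zero. This suggests the first of the following questions.

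**Open problems 5.5.** *(i) Is there a distant coupling of two Brownian motions in $\mathbb R^3$?*

*(ii) For $d\ge4$, does the supremum of the constants attainable in Theorem 5.1 equal the smallest constant admissible for arbitrary curves in Theorem 3.1? In particular, is it independent of $m$?*
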